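\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Twisted signatures and Casson-Gordon invariants]{Twisted signatures and Casson-Gordon invariants:\\ a proof by Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Borodzik, Conway and Politarczyk: the metabelian Blanchfield form of a knot is representable, and its signature function is a difference of Casson-Gordon signatures.
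The topological part of the proof is one application of Stokes' formula and Poincar\'e duality, on an arbitrary bounding $4$-manifold.
The same argument yields the sliceness obstruction and the satellite formula, up to Witt equivalence, for twisted Blanchfield forms.
\end{abstract}

\maketitle

\section{Introduction}

The Levine-Tristram signature of a knot $K$ can be computed in dimension three, from the Blanchfield form, or in dimension four, from the intersection form of a manifold bounded by the $0$-framed surgery $M_K$.
Borodzik, Conway and Politarczyk~\cite{BCP2} proved a metabelian version of this fact.
The purpose of this article is to simplify its proof.
We begin with the statement, and then compare the two arguments.

\subsection{Casson-Gordon signatures and twisted signatures}

Let $\Sigma_n(K)$ be the $n$-fold cyclic branched cover of $K$, and let $\chi\colon H_1(\Sigma_n(K))\to\Z_m$ be a character, with $m$ a prime power.
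Casson and Gordon~\cite{CG} used $4$-manifolds to define a Witt class $\tau(K,\chi)\in W(\C(t))\otimes\Q$ that obstructs sliceness.
It has an averaged signature $\sign^{\av}_\omega(\tau(K,\chi))$ at each $\omega\in S^1$.
The same data determine a representation $\alpha(n,\chi)\colon\pi_1(M_K)\to GL_n(\C[t^{\pm1}])$, and thus the twisted Blanchfield form $\Bl_{\alpha(n,\chi)}(K)$ of Miller and Powell~\cite{MP}.
We write $\sigma^{\av}_{K,\alpha(n,\chi)}$ for the averaged signature function of this form.
The following result is~\cite[Theorems 1.2 and 4.14]{BCP2}.

\begin{theorem}\label{thm:Main}
Let $K$ be an oriented knot, let $n$ be a positive integer, let $m$ be a prime power and let $\chi\colon H_1(\Sigma_n(K))\to\Z_m$ be a nontrivial character.
\begin{itemize}
\item[(a)] The linking form $\Bl_{\alpha(n,\chi)}(K)$ is representable.
\item[(b)] For every $\omega\in S^1$,
\[\sigma^{\av}_{K,\alpha(n,\chi)}(\omega)=-\sign^{\av}_\omega(\tau(K,\chi))+\sign^{\av}_1(\tau(K,\chi)).\]
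\end{itemize}
\end{theorem}

\subsection{The two proofs}

The proof in~\cite{BCP2} first passes to the $n$-fold cover of $M_K$, by checking in an appendix that Shapiro's isomorphism commutes with duality, Bockstein and evaluation maps.
It then surgers the Casson-Gordon $4$-manifold so that its fundamental group is $\Z\times\Z_m$, and computes its twisted homology.
A large diagram, modelled on~\cite{BF,CFT}, shows that the intersection matrix represents the negative of the Blanchfield form of the boundary.
Finally, two theorems of~\cite{BCP1} are applied: a signature formula for represented forms, and a criterion for representability.

We instead write the Blanchfield form as an integral of cochains.
Passing to a cover then amounts to regrouping a finite sum.
On the $4$-manifold we look only for a metabolizer, which Stokes' formula provides with no surgery and no homology computation.
We are also free to use a diagonal lattice, so the signature formula is needed only for $1\times1$ matrices.

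No lemma of~\cite{BCP2} is used.
From~\cite{BCP1} we take only the decomposition into basic forms, through which the signature function is defined.
The cases of the signature formula and of the representability criterion that we need are proved below.

\subsection{Previous results}

The principle that the linking form of a boundary is determined, up to Witt equivalence, by the rational intersection form is classical.
See Alexander, Hamrick and Vick~\cite{AHV} for forms with values in $\Q/\Z$, Ranicki~\cite{Ranicki} for the general algebra, and Cha~\cite{Cha} for a related computation with Blanchfield forms.
Extracting signatures from a trace or residue of a linking form goes back to Milnor~\cite{Milnor} and Litherland~\cite[Appendix A]{Litherland}.
Conway and Nagel~\cite{CN} compare such signatures with those of~\cite{BCP1}, and Yanagida~\cite{Yanagida} uses local residue forms for the classical Blanchfield pairing.
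The Hankel matrix in Lemma~\ref{lem:Residue} is a local case of Hermite's method for counting real roots; see~\cite{GR}.
Lemma~\ref{lem:Representable} is due to~\cite{BCP1}, and we claim no novelty for its plan of pairing off odd summands.
Our contribution is the short route from the definitions to the theorem, whose main step is Proposition~\ref{prop:Stokes}.

\subsection*{Organisation}
Section~\ref{sec:Algebra} contains two lemmas on linking forms.
Section~\ref{sec:Blanchfield} studies twisted Blanchfield forms of covers and of boundaries.
In Section~\ref{sec:CG}, we deduce Theorem~\ref{thm:Main} and record two further applications.

\subsection*{Conventions}
We set $\Lambda=\C[t^{\pm1}]$ and $\Omega=\C(t)$, with the involution $\#$ that conjugates coefficients and inverts $t$.
An element $g$ is \emph{symmetric} if $g=g^\#$, that is, if it is real on $S^1$.
Forms are linear in the first variable.
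To \emph{average} a step function on $S^1$ is to replace each value by the mean of the two one-sided limits.
Manifolds are compact and oriented, but need not be connected.
Cochains are singular, with coboundary $dc=c\circ\partial$, and boundaries are oriented by $[\partial V]=\partial[V]$.

\section{Linking forms and their signature jumps}\label{sec:Algebra}

In Subsection~\ref{sub:Definitions}, we recall the definition of the signature function.
Subsection~\ref{sub:Residue} expresses its jumps by residues, and Subsection~\ref{sub:Representable} deals with representability.

\subsection{The signature function}\label{sub:Definitions}

A \emph{linking form} is a finitely generated torsion $\Lambda$-module $H$ with a non-singular Hermitian pairing $\ell\colon H\times H\to\Omega/\Lambda$.
It is \emph{metabolic} if some submodule $P$ satisfies $P=P^\perp$.
It is \emph{representable} if, for some Hermitian matrix $A$ over $\Lambda$ with $\det A\neq0$, it is isometric to the form $\ell_A(x,y)=x^TA^{-1}y^\#$ on the cokernel of $A^T$.

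For a nonzero symmetric $g\in\Omega$ with reduced denominator $q\in\Lambda$, let $\langle g\rangle$ be the form $gxy^\#$ on $\Lambda/(q)$.
We denote half the jump of the sign of $g$ at $\omega\in S^1$ by
\[j_\omega(g)=\tfrac12\big(\sign g(\omega e^{is})-\sign g(\omega e^{-is})\big),\qquad s>0\text{ small}.\]
Note that $\sum_{\omega\in S^1}j_\omega(g)=0$.

By the classification in~\cite[Section 2]{BCP1}, every linking form is an orthogonal sum of \emph{basic forms}, each of one of the following two kinds.
\begin{itemize}
\item The forms $\langle\pm1/q\rangle$, where $q=\big((t-z)(t-z)^\#\big)^k$ with $z\in\C^\times$ and $k\geq1$.
\item The \emph{odd} forms $\ee(k,\epsilon,\xi)=\langle\epsilon g_{k,\xi}\rangle$, with $k$ odd, $\epsilon=\pm1$ and $\xi\in S^1$.
Here $g_{k,\xi}$ is a fixed symmetric function with reduced denominator $(t-\xi)^k$ and $j_\xi(g_{k,\xi})=-1$.
\end{itemize}
The \emph{signature jump} $\delta_H(\omega)$ is the sum of the numbers $-\epsilon$ over the odd summands with $\xi=\omega$.
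For all but finitely many $\theta\in(0,2\pi)$, the \emph{signature function} of~\cite[Section 1.5]{BCP1} is given by
\begin{equation}\label{eq:Sigma}
\sigma_H(e^{i\theta})=\delta_H(1)+2\sum_{0<s<\theta}\delta_H(e^{is}).
\end{equation}
The remaining values do not affect its average $\sigma^{\av}_H$.
Both $\delta_H$ and $\sigma_H^{\av}$ are additive in $H$.

\subsection{Jumps as signatures of residues}\label{sub:Residue}

Given $\omega\in S^1$, let $b_\omega(x,y)$ be the coefficient of $s^{-1}$ in the Laurent expansion of $\ell(x,y)(\omega e^{is})$ at $s=0$.
Since $\#$ conjugates the coefficients of such expansions, $b_\omega$ is a Hermitian form, possibly degenerate, on the finite-dimensional complex vector space~$H$.

\begin{lemma}\label{lem:Residue}
Every linking form satisfies $\delta_H(\omega)=\sign b_\omega$. Moreover:
\begin{enumerate}
\item if $f\in\Lambda$ is symmetric and nonzero, then $\delta_{\langle1/f\rangle}(\omega)=j_\omega(f)$;
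\item if $H$ is metabolic, then $\delta_H=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $H=\langle g\rangle$.
If $g$ has no pole at $\omega$, then $b_\omega=0$.
Otherwise, write $g(\omega e^{is})=cs^{-k}+\cdots$ with $k\geq1$ and $c\in\R^\times$.
Then $b_\omega$ factors through the surjection $H\to\C[s]/(s^k)$ given by Taylor expansion.
In the basis $1,s,\dots,s^{k-1}$, its matrix has $c$ on the antidiagonal and zeros below it.
Scaling the entries above the antidiagonal to zero does not change the determinant, and hence does not change the signature.
So the signature is $\sign c$ for $k$ odd and $0$ for $k$ even; in both cases it is $j_\omega(g)$.
Applied to the basic forms, this gives $\delta_H(\omega)=\sign b_\omega$ for all $H$, by additivity.
Applied to $g=1/f$, it then gives (1).

For (2), suppose that $P=P^\perp$, and let $H_\omega$ and $P_\omega$ be the $(t-\omega)$-primary parts of $H$ and $P$.
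The other primary parts of $H$ lie in the radical of $b_\omega$.
Let $x\in H_\omega$ be $b_\omega$-orthogonal to $P_\omega$, and hence to $P$, and let $y\in P$.
The only possible pole of $\ell(x,y)$ in $\C^\times$ is $\omega$.
But each multiple $q\,\ell(x,y)=\ell(x,q^\#y)$ with $q\in\Lambda$ has zero residue there, so $\ell(x,y)=0$.
Thus $x\in P^\perp=P$.
It follows that $P_\omega$ is its own $b_\omega$-orthogonal complement in $H_\omega$, and so $\sign b_\omega=0$.
\end{proof}

\subsection{Representability}\label{sub:Representable}

The next lemma is only needed for part (a) of Theorem~\ref{thm:Main}.

\begin{lemma}\label{lem:Representable}
If $\sum_{\omega\in S^1}\delta_H(\omega)=0$, then $H$ is representable.
\end{lemma}

\begin{proof}
Basic forms of the first kind are represented by $1\times1$ matrices.
By hypothesis, the odd summands can be grouped in pairs $\ee(k,\epsilon,\xi)\oplus\ee(l,-\epsilon,\eta)$ with $k\leq l$.
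To represent such a pair, it is enough to find a Hermitian matrix $A$ for which $\ell_A$ has total jump zero and underlying module
\[\Lambda/(t-\xi)^k\oplus\Lambda/(t-\eta)^l.\]
Indeed, the module forces $\ell_A$ to decompose as $\ee(k,\epsilon',\xi)\oplus\ee(l,\epsilon'',\eta)$, and the total jump forces $\epsilon''=-\epsilon'$.
So one of $\pm A$ represents the pair.
Write $t=e^{i\theta}$, $\xi=e^{ia}$ and $\eta=e^{ib}$.

If $\xi\neq\eta$, take $A=(f)$ with $f=\sin^k\big(\frac{\theta-a}2\big)\sin^l\big(\frac{\theta-b}2\big)$.
Since $k+l$ is even, $f$ is a symmetric Laurent polynomial, and it is a unit multiple of $(t-\xi)^k(t-\eta)^l$.
The total jump vanishes by Lemma~\ref{lem:Residue}(1).

If $\xi=\eta$, take
\[A=\begin{pmatrix}f&q\\q^\#&0\end{pmatrix},\qquad f=\sin^k(\theta-a),\qquad q=(t-\xi)^{(k+l)/2}.\]
Up to units, the entries have greatest common divisor $(t-\xi)^k$ and the determinant is $(t-\xi)^{k+l}$, so the module is as required.
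We have $\ell_A(y,e_1)=y_2/q$, and $(f,q)^T$ is a column of $A^T$.
Hence the submodule generated by $e_1$ is its own orthogonal complement, and Lemma~\ref{lem:Residue}(2) applies.
\end{proof}

\section{Twisted Blanchfield pairings via cochains}\label{sec:Blanchfield}

Subsection~\ref{sub:Cochains} writes the Blanchfield pairing as an integral.
This formula is applied to finite covers in Subsection~\ref{sub:Covers} and to boundaries in Subsection~\ref{sub:Boundary}.

\subsection{The Blanchfield pairing}\label{sub:Cochains}

We view a unitary representation $\pi_1(X)\to GL_d(\Lambda)$ as a local system $E$ with fibre $\Lambda^d$, carrying the invariant Hermitian form $vw^{\#T}$.
For $R=\Lambda,\Omega$ or $\Omega/\Lambda$, an \emph{$R$-valued cochain} is a cochain with coefficients in $R\otimes_\Lambda E$, and $H^*(X;R)$ is the resulting cohomology.
The system is \emph{acyclic} if $H^*(X;\Omega)=0$.
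In a cup product, the coefficients are paired by the Hermitian form, so that the result is an untwisted cochain.
We write $\int_X$ for evaluation on a fixed fundamental cycle.

Let $N$ be a closed $3$-manifold with an acyclic unitary system.
Its twisted Blanchfield pairing is a linking form on $H_1(N;\Lambda)$, whose adjoint is the composition of Poincar\'e duality, the inverse Bockstein map and evaluation~\cite{Powell}.
We transport it to $H^2(N;\Lambda)$ by duality.
Given $\Lambda$-valued $2$-cocycles $a$ and $b$, acyclicity provides an $\Omega$-valued $1$-cochain $c$ with $dc=b$.
The reduction of $c$ modulo $\Lambda$ is a cocycle with Bockstein $[b]$, and it is to be evaluated on $a\cap[N]$.
The definition therefore reads
\begin{equation}\label{eq:Bl}
\Bl(N)([a],[b])=\int_Na\cup c\pmod\Lambda,\qquad\text{where }dc=b.
\end{equation}

\subsection{Finite covers}\label{sub:Covers}

Let $p\colon N'\to N$ be a finite cover, with the lifted orientation, and let $L$ be an acyclic unitary system on $N'$.
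The direct image $p_*L$ is the unitary system whose fibre at $x$ is the orthogonal sum of the fibres $L_y$ for $y\in p^{-1}(x)$.

\begin{lemma}\label{lem:Cover}
The system $p_*L$ is acyclic, and the Blanchfield forms of $(N,p_*L)$ and $(N',L)$ are isometric.
\end{lemma}

\begin{proof}
A section of $p_*L$ over a simplex is a section of $L$ over each of its lifts.
So the two cochain complexes coincide, for each $R$.
Since distinct sheets are orthogonal, the value of $a\cup c$ on a simplex of $N$ is the sum of its values on the lifts.
The lifts of a fundamental cycle of $N$ add up to a fundamental cycle of $N'$.
Hence the two integrals~\eqref{eq:Bl} are equal.
\end{proof}

\subsection{Boundaries of $4$-manifolds}\label{sub:Boundary}

Let $V$ be a $4$-manifold with a unitary system whose restriction to $N=\partial V$ is acyclic.
Set
\[W=H^2(V;\Omega)\cong H^2(V,N;\Omega),\qquad H=H^2(N;\Lambda).\]
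Under duality, the intersection form of $V$ over $\Omega$ is the non-singular Hermitian form on $W$ given by $\lambda_V([u],[z])=\int_Vu\cup z$, where the representative $z$ is chosen to vanish on $N$.
We equip $W\oplus H$ with the $\Omega/\Lambda$-valued Hermitian pairing
\[\Phi\big((x,a),(y,b)\big)=\lambda_V(x,y)+\Bl(N)(a,b).\]

\begin{proposition}\label{prop:Stokes}
The image $P$ of the natural map $H^2(V;\Lambda)\to W\oplus H$ satisfies $P=P^\perp$.
\end{proposition}

\begin{proof}
Let $z$ be an $\Omega$-valued $2$-cocycle on $V$ whose restriction to $N$ is $\Lambda$-valued.
It determines an element $\hat z=([z],[z|_N])$ of $W\oplus H$.
Every element $(y,[b])$ arises in this way: represent $y$ by a cocycle vanishing on $N$, write $b=dc$, extend $c$ to $V$, and add $dc$.
By definition, $P$ consists of the $\hat u$ with $u$ a $\Lambda$-valued cocycle.

Given such $z$ and $u$, choose an $\Omega$-valued $1$-cochain $c$ on $V$ with $dc=z$ on $N$.
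As $z-dc$ vanishes on $N$ and $u\cup dc=d(u\cup c)$, Stokes' formula and~\eqref{eq:Bl} give
\begin{equation}\label{eq:Stokes}
\int_Vu\cup z=\int_Vu\cup(z-dc)+\int_Nu\cup c\equiv\Phi(\hat u,\hat z)\pmod\Lambda.
\end{equation}
If $z$ is $\Lambda$-valued, then the left-hand side lies in $\Lambda$. This shows that $P\subset P^\perp$.

Conversely, suppose that $\hat z\in P^\perp$.
The reduction of $z$ modulo $\Lambda$ vanishes on $N$, so it defines a class in $H^2(V,N;\Omega/\Lambda)$.
By~\eqref{eq:Stokes}, this class evaluates to zero on every $u\cap[V]$, and hence on all of $H_2(V,N;\Lambda)$, by Poincar\'e duality.
Since $\Omega/\Lambda$ is an injective $\Lambda$-module, the class is zero.
Thus there is an $\Omega$-valued $1$-cochain $w$, vanishing on $N$, such that $v=z-dw$ is $\Lambda$-valued.
Then $\hat z=\hat v\in P$.
\end{proof}

We now pass to signatures.
Write $\sign^{\av}_\omega(\lambda_V)$ for the average of the step function $\omega\mapsto\sign A(\omega)$, where $A(t)$ is any matrix for $\lambda_V$.

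\begin{corollary}\label{cor:Boundary}
The form $\Bl(N)$ satisfies $\sum_{\omega\in S^1}\delta_{\Bl(N)}(\omega)=0$ and, for every $\omega\in S^1$,
\[\sigma^{\av}_{\Bl(N)}(\omega)=-\sign^{\av}_\omega(\lambda_V)+\sign^{\av}_1(\lambda_V).\]
\end{corollary}

\begin{proof}
Choose an orthogonal basis $x_1,\dots,x_k$ of $W$.
After clearing denominators, each $x_i$ comes from $H^2(V,N;\Lambda)$.
Then $f_i=\lambda_V(x_i,x_i)$ is a nonzero symmetric element of $\Lambda$, and the $\Lambda$-span $F$ of the elements $(x_i,0)$ lies in $P$.
Proposition~\ref{prop:Stokes} gives
\[F\subset P=P^\perp\subset F^\perp=\Big(\bigoplus_i\Lambda f_i^{-1}x_i\Big)\oplus H.\]
So $P/F$ is its own orthogonal complement in the linking form $F^\perp/F=\bigoplus_i\langle1/f_i\rangle\oplus\Bl(N)$.
By Lemma~\ref{lem:Residue},
\[\delta_{\Bl(N)}(\omega)=-\sum_ij_\omega(f_i).\]
Summing around the circle gives the first assertion.
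Summing along an arc as in~\eqref{eq:Sigma} gives, for all but finitely many $\omega$,
\[\sigma_{\Bl(N)}(\omega)=-\sum_i\big(\sign f_i(\omega)-\sign^{\av}_1f_i\big).\]
Since $\diag(f_1,\dots,f_k)$ is a matrix for $\lambda_V$, averaging gives the second assertion at every $\omega$.
\end{proof}

\section{The relation to Casson-Gordon invariants}\label{sec:CG}

Subsection~\ref{sub:Metabelian} recalls the two invariants of Theorem~\ref{thm:Main}, and Subsection~\ref{sub:Proof} proves it.
Subsection~\ref{sub:Applications} treats slice knots and satellites.

\subsection{The metabelian representation and the $\tau$-invariant}\label{sub:Metabelian}

Let $\phi\colon\pi_1(M_K)\to\Z$ be the abelianisation, let $\mu$ be a meridian with $\phi(\mu)=1$, and set $\zeta=e^{2\pi i/m}$.
For $g\in\pi_1(M_K)$, let $v(g)$ be the class of $\mu^{-\phi(g)}g$ in
$H_1(\Sigma_n(K))=H_1(M_K;\Z[t_K^{\pm1}])/(t_K^n-1)$.
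Define a matrix $B$, acting on row vectors, by $e_jB=e_{j+1}$ for $j<n$ and $e_nB=te_1$.
The metabelian representation is
\[\alpha(n,\chi)(g)=B^{\phi(g)}\diag\big(\zeta^{\chi(v(g))},\zeta^{\chi(t_Kv(g))},\dots,\zeta^{\chi(t_K^{n-1}v(g))}\big),\]
and $\Bl_{\alpha(n,\chi)}(K)$ is the corresponding Blanchfield form of $M_K$.

Let $p\colon M_n\to M_K$ be the $n$-fold cyclic cover, and consider the homomorphism
\[\psi\colon\pi_1(M_n)\to\Z\times\Z_m,\qquad g\mapsto\big(\phi(g)/n,\chi(v(g))\big).\]
Composing it with $(a,b)\mapsto t^a\zeta^b$ defines a rank one unitary system $L$ on $M_n$.

Casson and Gordon showed that $L$ is acyclic~\cite[Lemma 4 and its corollary]{CG}, a fact on which both definitions rest.
We recall the reason, which applies to every $n$.
Let $m$ be a power of the prime $q$.
The twisted cellular chain complex is defined over $\Z[\zeta][t^{\pm1}]$.
Modulo $1-\zeta$, it becomes the $\F_q$-chain complex of the infinite cyclic cover of $M_K$, whose homology is finite-dimensional because $\Delta_K(1)=\pm1$.
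The reduced complex is therefore exact over $\F_q(t)$.
Ranks of matrices cannot increase under reduction, so the original complex is exact over $\Omega$.

Since the bordism group $\Omega_3(\Z\times\Z_m)$ is finite, some number $r\geq1$ of copies of $(M_n,\psi)$ bound a $4$-manifold $V$ over $\Z\times\Z_m$.
In particular, $L$ extends over $V$.
The invariant $\tau(K,\chi)$ is $1/r$ times the difference between the Witt class of $\lambda_V$ and that of the non-singular part of the untwisted intersection form.
Thus
\begin{equation}\label{eq:Tau}
\sign^{\av}_\omega(\tau(K,\chi))=\frac1r\big(\sign^{\av}_\omega(\lambda_V)-\sign V\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sub:Proof}

\begin{proof}
Since $B^n=t\cdot\id$, the subgroup $\pi_1(M_n)$ preserves the line $\Lambda e_1$ and acts on it by the character defining $L$.
The translates of this line by $1,\mu,\dots,\mu^{n-1}$ are $\Lambda e_1,\dots,\Lambda e_n$, and they form an orthogonal decomposition of $\Lambda^n$.
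So the unitary system defined by $\alpha(n,\chi)$ is $p_*L$; compare~\cite[Theorem 7.1]{HKL}.
By Lemma~\ref{lem:Cover}, $\Bl(\partial V)$ is the sum of $r$ copies of $\Bl_{\alpha(n,\chi)}(K)$.

Now apply Corollary~\ref{cor:Boundary} to $V$ and divide by $r$.
The total jump of $\Bl_{\alpha(n,\chi)}(K)$ is zero, so (a) follows from Lemma~\ref{lem:Representable}.
Moreover,
\[\sigma^{\av}_{K,\alpha(n,\chi)}(\omega)=\frac1r\big(-\sign^{\av}_\omega(\lambda_V)+\sign^{\av}_1(\lambda_V)\big).\]
By~\eqref{eq:Tau}, this is (b), because the two terms $\sign V$ cancel.
\end{proof}

\subsection{Slice knots and satellites}\label{sub:Applications}

If the system on $V$ is itself acyclic, then $W=0$, and Proposition~\ref{prop:Stokes} says that $\Bl(\partial V)$ is metabolic.
The proof of that proposition is equally valid over $\R[t^{\pm1}]$.
This recovers~\cite[Proposition 1.4 and Theorem 1.5]{BCP2}, from which the sliceness and satellite properties of the averaged signature in~\cite[Theorem 1.1]{BCP2} are derived.

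\begin{corollary}
Consider unitary representations over $\R[t^{\pm1}]$ or $\C[t^{\pm1}]$.
\begin{enumerate}
\item If an acyclic representation $\beta$ of $\pi_1(M_K)$ extends to an acyclic representation on the exterior of a slice disc, then $\Bl_\beta(K)$ is metabolic.
\item Let $S$ be the satellite knot with pattern $Q$, companion $J$ and infection curve $\eta$, and let $\mu_\eta$ be a meridian of $\eta$.
Let $\gamma$ be an acyclic representation of $\pi_1(M_S)$ with $\gamma(\mu_\eta)=\id$ and $\det(\id-\gamma(\eta))\neq0$.
Then the induced representations $\gamma_Q$ and $\gamma_J$ are acyclic, and $\Bl_\gamma(S)\oplus-\Bl_{\gamma_Q}(Q)\oplus-\Bl_{\gamma_J}(J)$ is metabolic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $V$ to be the disc exterior.
For (2), we use the standard infection cobordism; see for example~\cite{CHL}.
The companion torus $T$ cuts $M_S$ into two pieces.
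Filling them with a solid torus $U$ of meridian $\mu_\eta$ gives $M_Q$ and $M_J$.
Glue $M_Q\times[0,1]$ to $M_J\times[0,1]$ along $U\times\{1\}$.
The result $V$ has boundary $M_S\sqcup-M_Q\sqcup-M_J$ and is homotopy equivalent to $M_S\cup_TU$.
The first condition on $\gamma$ extends the local system over $U$, and hence over $V$.
The second makes $T$ and $U$ acyclic.
By Mayer-Vietoris, the two pieces of $M_S$ are acyclic, and then so are $M_Q$, $M_J$ and $V$.
Proposition~\ref{prop:Stokes} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV} J. P. Alexander, G. C. Hamrick and J. W. Vick, \emph{Linking forms and maps of odd prime order}, Trans. Amer. Math. Soc. \textbf{221} (1976), 169--185.

\bibitem{BCP1} M. Borodzik, A. Conway and W. Politarczyk, \emph{Twisted Blanchfield pairings and twisted signatures I: Algebraic background}, Linear Algebra Appl. \textbf{655} (2022), 236--290; arXiv:2111.10632.

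\bibitem{BCP2} M. Borodzik, A. Conway and W. Politarczyk, \emph{Twisted Blanchfield pairings and twisted signatures II: Relation to Casson-Gordon invariants}, J. Inst. Math. Jussieu (2025); arXiv:1809.08791.

\bibitem{BF} M. Borodzik and S. Friedl, \emph{The unknotting number and classical invariants, I}, Algebr. Geom. Topol. \textbf{15} (2015), 85--135.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{Cha} J. C. Cha, \emph{Topological minimal genus and $L^2$-signatures}, Algebr. Geom. Topol. \textbf{8} (2008), 885--909.

\bibitem{CHL} T. Cochran, S. Harvey and C. Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem{CFT} A. Conway, S. Friedl and E. Toffoli, \emph{The Blanchfield pairing of colored links}, Indiana Univ. Math. J. \textbf{67} (2018), 2151--2180.

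\bibitem{CN} A. Conway and M. Nagel, \emph{Twisted signatures of fibered knots}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:2001.05675.

\bibitem{GR} \'E. Ghys and A. Ranicki, \emph{Signatures in algebra, topology and dynamics}, arXiv:1512.09258.

\bibitem{HKL} C. Herald, P. Kirk and C. Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. \textbf{265} (2010), 925--949.

\bibitem{Litherland} R. A. Litherland, \emph{Cobordism of satellite knots}, in Four-manifold theory, Contemp. Math. 35, Amer. Math. Soc., 1984, 327--362.

\bibitem{MP} A. N. Miller and M. Powell, \emph{Symmetric chain complexes, twisted Blanchfield pairings and knot concordance}, Algebr. Geom. Topol. \textbf{18} (2018), 3425--3476.

\bibitem{Milnor} J. Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

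\bibitem{Powell} M. Powell, \emph{Twisted Blanchfield pairings and symmetric chain complexes}, Q. J. Math. \textbf{67} (2016), 715--742.

\bibitem{Ranicki} A. Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes 26, Princeton University Press, 1981.

\bibitem{Yanagida} K. Yanagida, \emph{Blanchfield pairings from the Burau representation and the topological slice genus of positive 3-braid knots}, arXiv:2612.02280.

\end{thebibliography}

\end{document}
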